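# Uniform Position is not Enough

Claude

*Autonomous unpublished manuscript*

or

# Hilbert Functions of Points which come from no Curve

## Introduction.

In this paper we combine Galois theory, Pfaffian ideals and the geometry of the Veronese threefold to produce sets of points in uniform position whose Hilbert function is not that of the general hyperplane section of any integral curve. This gives a negative answer to a question which goes back to Harris.

We work over $\mathbb C$, and "integral" means reduced and irreducible. If $E\subset\mathbb P^n$ is a finite set, its *Hilbert function* $H_E(k)$ is the number of conditions that $E$ imposes on the forms of degree $k$. The nonzero differences $H_E(k)-H_E(k-1)$ form the *$h$-vector* of $E$. The set has the *Uniform Position Property* (UPP) if
$$H_{E'}(k)=\min\{|E'|,\,H_E(k)\}\qquad\text{for every }E'\subseteq E\text{ and every }k.$$

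Harris proved that the general hyperplane section of an integral curve has UPP (see [Ha] and [H-E]). This leads to two classification problems: to describe the Hilbert functions of general hyperplane sections, and to describe those of sets with UPP. They are the first item in the list of open problems in [M-N], §12. We are concerned with whether they have the same answer.

QUESTION: Is the Hilbert function of a set with UPP in $\mathbb P^n$ always the Hilbert function of the general hyperplane section of an integral curve in $\mathbb P^{n+1}$?

For $n=2$ the answer is yes, and the curve can be chosen smooth and arithmetically Cohen-Macaulay (see [G-P], [M-R] and [G-M]). In higher dimension, sets with UPP are known to have irregular $h$-vectors (see for instance [N-R] and [Hi-M]). However, those $h$-vectors occur for curves too, so they do not separate the two problems.

Our main result (Example 2.3 and Theorem 3.4) is that *for every large $m$ the vector*
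$$\mathbf h_m=\bigl(1,\ 6,\ 21,\ 56,\ 9^2,\ 11^2,\ \dots,\ (2m+1)^2,\ (2m)^2,\ (2m-2)^2,\ \dots,\ 4^2,\ 2^2\bigr)$$
*is the $h$-vector of a set with UPP in $\mathbb P^6$, but is not the $h$-vector of the general hyperplane section of any integral curve.* The curve is not assumed to be smooth or arithmetically Cohen-Macaulay. Our sets are defined over $\mathbb Q$ and their Galois group is the full symmetric group, so this stronger form of uniformity does not suffice either.

To obtain the points, we take a Pfaffian set in $\mathbb P^3$ and send it to $\mathbb P^6$ by seven quadrics. UPP comes from the Galois group, by the technique of [G] and [N-R]. We then show that the $h$-vector determines the construction: *every* set with UPP and $h$-vector $\mathbf h_m$ arises in this way. Finally we show that such a set cannot vary as a section does when the hyperplane moves.

## §1. Preliminaries.

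Here we fix the notation and collect the general facts which will be used.

Let $E\subset\mathbb P^n$ be a set of $N$ points, with ideal $I(E)$, and choose coordinate vectors $q_1,\dots,q_N$ for them. Evaluation at these vectors identifies the degree $k$ part of the coordinate ring of $E$ with a subspace $A_k\subseteq\mathbb C^N$ of dimension $H_E(k)$. Products in $\mathbb C^N$ are taken componentwise, and $\perp$ refers to the bilinear form $\sum\alpha_i\beta_i$. A product of two vector spaces means the span of the products of their elements.

We put $p(i):=\binom{i+3}{3}$ for $i\ge0$ and $p(i):=0$ for $i<0$. Thus $p(i)-p(i-2)=(i+1)^2$ for $i\ge 0$. We denote by $P(k):=\binom{2k+3}{3}$ the Hilbert polynomial of the quadratic Veronese embedding of $\mathbb P^3$.

**Lemma 1.1.** *Let $E$ have UPP. Then*

*a) a nonzero element of $A_k$ has fewer than $\dim A_k$ zero coordinates;*

*b) a nonzero element of $A_k^\perp$ has fewer than $\dim A_k^\perp$ zero coordinates.*

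*Proof.* Any $\dim A_k$ points of $E$ impose independent conditions in degree $k$, which gives a). The support of a nonzero element of $A_k^\perp$ imposes dependent conditions, so it has more than $\dim A_k$ points. This gives b). •

**Definition.** A set of $N$ points is *$G$-symmetric over $\mathbb Q$* if it is defined over $\mathbb Q$ and $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ induces all the $N!$ permutations of it.

**Lemma 1.2** (see [G] and [N-R]). *A set which is $G$-symmetric over $\mathbb Q$ has UPP.*

*Proof.* Subsets of the same cardinality $j$ are conjugate, so they have the same Hilbert function. For each $k$, at least one of them imposes $\min\{j,H_E(k)\}$ conditions in degree $k$. •

Given vectors $v_1,\dots,v_N\in\mathbb C^{n+1}$ and a form $F$, we write
$$v(F):=\bigl(dF_{q_1}(v_1),\dots,dF_{q_N}(v_N)\bigr)\in\mathbb C^N .$$
The next lemma is a version of the first order argument used in the lifting problem (compare [St] and [Me]).

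**Lemma 1.3.** *Let $D\subset\mathbb P^{n+1}$ be an integral curve which lies in no plane, and let $E\subset\mathbb P^n$ be its general hyperplane section. Then there are $v_1,\dots,v_N\in\mathbb C^{n+1}$ such that*

*a) $A_1\cdot v(F)\subseteq A_k$ for every $k$ and every $F\in I(E)_k$;*

*b) there is no vector $v_0$ with $v_i-v_0\in\mathbb Cq_i$ for all $i$.*

*Proof.* Let the hyperplane be $X_{n+1}=0$. It meets $D$ transversally at smooth points. Hence, near the $i$-th point, $D$ has a parametrization $\tau\mapsto(q_i+\tau v_i+O(\tau^2),\,\tau)$. This defines $v_i$.

Let $\ell$ be a linear form in $X_0,\dots,X_n$, and use $X_0,\dots,X_n$ as coordinates on the hyperplane $X_{n+1}=\varepsilon\ell$. The section of $D$ by this hyperplane consists of the points
$$q_i(\varepsilon)=q_i+\varepsilon\,\ell(q_i)\,v_i+O(\varepsilon^2).$$
Since the initial hyperplane is general, the evaluation of forms of degree $k$ at these points has constant rank for small $\varepsilon$. Therefore every $F\in I(E)_k$ extends to a holomorphic family $F+\varepsilon F'+\cdots$ of forms of degree $k$ vanishing at the $q_i(\varepsilon)$. The coefficient of $\varepsilon$ gives $\ell(q_i)\,dF_{q_i}(v_i)=-F'(q_i)$, which is a).

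If b) fails, the tangent lines to $D$ at the points of $E$ all pass through $(v_0,1)$. Now two general tangent lines of $D$ are skew. Otherwise all the tangent lines would be coplanar or concurrent, and in characteristic zero either case forces $D$ into a plane. The triples formed by two distinct points of $D$ and a hyperplane through them form an irreducible variety, which dominates $D\times D$ and is generically finite over the dual space. So two points of $E$ are a general pair of points of $D$, and b) follows. •

The following lemma is in the spirit of [B-G-M].

**Lemma 1.4.** *There are integers $m_0$ and $N_0$ with the following property. Let $E\subset\mathbb P^6$ be a set of at least $N_0$ points with UPP, such that $H_E(k)=P(k)$ for $3\le k\le m_0$. Then $E$ lies on an integral threefold $Z$ which has Hilbert polynomial $P$ and is contained in no cubic.*

*Proof.* Since $P$ is a Hilbert polynomial, there is $r\ge3$ such that the growth from $P(k)$ to $P(k+1)$ attains Macaulay's bound for all $k\ge r$. The integral subvarieties of $\mathbb P^6$ of degree at most $r^6$ form a bounded family ([K], Corollary 6.11). So there is $\rho\ge r$ such that, for each of them, the Hilbert function and the Hilbert polynomial agree from degree $\rho$ on. We put $m_0:=\rho+6$ and $N_0:=r^6P(m_0)$.

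Let $J$ be the ideal generated by $I(E)_r$. By Macaulay's bound and Gotzmann's Persistence Theorem ([B-H], §4.3), the quotient by $J$ has Hilbert function $P(k)$ for all $k\ge r$. In particular $J_k=I(E)_k$ for $r\le k\le m_0$.

The degrees of the irreducible components of the zero set of $J$ add up to at most $r^6$. Indeed, by Bézout's Theorem, the sum of $\deg(Z')\,r^{\dim Z'}$ over the components $Z'$ does not increase when we cut with a form of degree $r$. Hence some component $Z$, taken with its reduced structure, contains at least $P(m_0)$ points of $E$.

By Lemma 1.1 a) we have $I(Z)_k\subseteq I(E)_k$ for $k\le m_0$. So $I(Z)_k=J_k$ for the seven values $k=\rho,\dots,\rho+6$, and $Z$ has Hilbert polynomial $P$. The ideals $J\subseteq I(Z)$ then agree in all large degrees, so $E\subset Z$. Finally $P(3)=84=\binom93$, hence $I(Z)_3\subseteq I(E)_3=0$. •

We also need three classical results.

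**Theorem 1.5** (Scorza). *Let $\tilde Z\subset\mathbb P^9$ be an integral nondegenerate threefold, possibly singular, whose secant variety has dimension at most $6$. Then $\tilde Z$ is a cone, or its projection from some plane is a curve, or it is the quadratic Veronese embedding of $\mathbb P^3$.*

*Proof.* This is the case of $\mathbb P^9$ in the classification of [C-C]. •

**Theorem 1.6.** *Let $t\ge2$. The skew-symmetric matrices of size $2t+1$ and rank at most $2t-2$ form an integral, arithmetically Gorenstein projective variety of codimension $3$. Its ideal is generated by the $2t+1$ Pfaffians of degree $t$. Over the ambient polynomial ring $T$, its coordinate ring has the resolution*
$$0\to T(-2t-1)\to T(-t-1)^{2t+1}\to T(-t)^{2t+1}\to T .$$

*Proof.* See [B-E] and [B-H], §§3.4 and 7.3. •

**Theorem 1.7.** *Let $\Gamma$ be a finite set whose $h$-vector is symmetric and ends in degree $s+1$. Assume that every form of degree $s$ which vanishes at all the points of $\Gamma$ but one vanishes on $\Gamma$. Then $\Gamma$ is arithmetically Gorenstein.*

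*Proof.* See [D-G-O]. •

## §2. The construction of the points.

Let $S:=\mathbb C[w,x,y,z]$. We begin by choosing the map from $\mathbb P^3$ to $\mathbb P^6$.

**Definition.** A $7$-dimensional subspace $V\subset S_2$ is *admissible* if $V^3=S_6$.

Both $\mathrm{Sym}^3V$ and $S_6$ have dimension $84$, so this means that a basis of $V$ satisfies no cubic relation. It is observed in [K-K] that a general $V$ has this property. We give an example which can be checked by hand.

**Lemma 2.1.** *The space $V$ spanned by*
$$w^2,\quad xy,\quad yz,\quad zx,\quad a:=x^2-wy,\quad b:=y^2-wz,\quad c:=z^2-wx$$
*is admissible.*

*Proof.* Give $w,x,y,z$ the weights $0,1,2,4$ modulo $7$. The substitution $\sigma\colon x\mapsto y\mapsto z\mapsto x$ preserves $V$ and doubles the weights. So it suffices to find in $V^3$ twelve monomials of each of the weights $0$, $1$, $3$.

*Weight 0.* Clearly $w^6$ and $x^2y^2z^2$ lie in $V^3$. From $c(xy)^2$ we get $wx^3y^2$ and its two conjugates under $\sigma$. Moreover $V^3$ contains $w^2c(yz)=w^2yz^3-w^3xyz$ and its conjugates. Modulo all these elements,
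$$abc=x^2y^2z^2-w(x^3y^2+y^3z^2+z^3x^2)+w^2(yz^3+zx^3+xy^3)-w^3xyz$$
equals $2w^3xyz$. So we get $w^3xyz$, and then $w^2yz^3$ and its conjugates. Finally $c^2(zx)$ gives $xz^5$ and its conjugates.

*Weights 1 and 3.* The monomials $w^2x^2yz$, $xy^3z^2$, $x^3z^3$ of weight $1$, and $w^4xy$, $w^2x^2z^2$, $xy^2z^3$ of weight $3$, are products of monomials of $V$. Each product in the following table involves exactly one monomial not obtained before, which is written beside it.

| product | weight 1 | product | weight 3 |
|---|---|---|---|
| $w^2a(yz)$ | $w^3y^2z$ | $c(xy)(yz)$ | $wx^2y^2z$ |
| $b(zx)(yz)$ | $wxyz^3$ | $a(xy)(zx)$ | $x^4yz$ |
| $c^2(yz)$ | $yz^5$ | $b(xy)^2$ | $x^2y^4$ |
| $ac(zx)$ | $wx^4z$ | $a^2(yz)$ | $w^2y^3z$ |
| $bc(xy)$ | $wx^2y^3$ | $w^2b(yz)$ | $w^3yz^2$ |
| $a(xy)^2$ | $x^4y^2$ | $w^2ac$ | $w^3x^3$ |
| $a^2b$ | $w^2y^4$ | $bc(zx)$ | $wxz^4$ |
| $w^2b^2$ | $w^4z^2$ | $c^3$ | $z^6$ |
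| $w^4c$ | $w^5x$ | $ab^2$ | $wy^5$ |

This gives twelve monomials of each weight. •

Let $V$ be admissible. Then $VS_d=S_{d+2}$ for $d\ge4$, and $V^k=S_{2k}$ for $k\ge3$. A basis of $V$ defines a map $\nu\colon\mathbb C^4\to\mathbb C^7$. The induced map $\nu\colon\mathbb P^3\to\mathbb P^6$ is a closed embedding, since its composition with the $3$-uple embedding is the $6$-uple embedding. We denote its image by $X$. Its Hilbert function takes the values $1,7,28$ in degrees $0,1,2$, and the value $P(k)$ for $k\ge3$.

The second part of the next lemma is the condition which appears in the non-extendability criterion of Zak and L'vovsky (see [L]).

**Lemma 2.2.** *Let $V$ be admissible. Then*

*a) $I(X)$ is generated by quartics, and their syzygies are generated by linear ones;*

*b) every homomorphism $I(X)\to\bigoplus_kH^0(\mathcal O_X(k))$ of degree $-1$ is the derivative along a constant vector $v_0\in\mathbb C^7$.*

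*Proof.* We have $H^1(\mathcal I_X(3))=0$ and $H^1(\mathcal O_X(2))=H^2(\mathcal O_X(1))=H^3(\mathcal O_X)=0$. So $I(X)$ is $4$-regular. It contains no cubic, and a) follows.

A homomorphism as in b) is a section of $\mathcal N(-1)$, where $\mathcal N$ is the normal bundle of $X$. By the Euler sequence and the normal sequence, the maps
$$\mathbb C^7\to H^0\bigl(T_{\mathbb P^6}(-1)|_X\bigr)\to H^0(\mathcal N(-1))$$
are surjective, because $H^1(\mathcal O_{\mathbb P^3}(-2))=0$ and $H^1(T_{\mathbb P^3}(-2))=0$. •

From now on we fix $m\ge8$ and put
$$t:=2m+1,\qquad s:=2t-3,\qquad N:=p(t-1)+p(t-2)=1^2+2^2+\cdots+t^2 .$$
The Hilbert function which corresponds to $\mathbf h_m$ is given by $H_m(0)=1$, $H_m(1)=7$, $H_m(2)=28$ and
$$H_m(k)=p(2k)\quad\text{for }3\le k\le m,\qquad H_m(k)=N-p(s-2k)\quad\text{for }k\ge m .$$

**Example 2.3.** *Let $\nu$ be given by the seven quadrics of Lemma 2.1. There is a skew-symmetric matrix of size $2t+1$, whose entries are linear forms in $\mathbb Q[w,x,y,z]$, with the following property. Its Pfaffians of degree $t$ define a set $\Gamma\subset\mathbb P^3$ of $N$ points, and $E:=\nu(\Gamma)\subset\mathbb P^6$ is $G$-symmetric over $\mathbb Q$, has UPP and has $h$-vector $\mathbf h_m$.*

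*Proof.* For a general matrix, $\Gamma$ is a general linear section of the variety of Theorem 1.6. So it is reduced and has a resolution of the same shape. Its $h$-vector is therefore $\bigl(1,3,6,\dots,\binom{t+1}2,\dots,6,3,1\bigr)$. This means that $|\Gamma|=N$, that $H_\Gamma(d)=p(d)$ for $d\le t-1$, and that $H_\Gamma(d)=N-p(s-d)$ for $d\ge t-1$.

The monodromy group of the general zero-dimensional linear section of an integral variety is the full symmetric group (apply [A-C-G-H], Chapter III, §1, to a general curve section). Hence, if the coefficients of the linear forms are indeterminates over $\mathbb Q$, the Galois group of $\Gamma$ is the full symmetric group. By Hilbert's Irreducibility Theorem ([Se], Chapter 3), the same holds for a Zariski dense set of rational values of the coefficients. We choose one of them for which $\Gamma$ has the properties above.

Since $\nu$ is an embedding defined over $\mathbb Q$, the set $E$ is $G$-symmetric. It has UPP by Lemma 1.2. For $k\ge3$ we have $V^k=S_{2k}$, so $H_E(k)=H_\Gamma(2k)=H_m(k)$. In particular $E$ lies on no cubic, and this gives the values for $k\le2$. •

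## §3. The non-existence of the curves.

It is not enough to prove that the set of Example 2.3 is not a general hyperplane section. We have to deal with all the sets with UPP and Hilbert function $H_m$. We begin by identifying the threefold provided by Lemma 1.4.

**Proposition 3.1.** *Let $Z\subset\mathbb P^6$ be an integral threefold with Hilbert polynomial $P$, contained in no cubic. Then $Z=\nu(\mathbb P^3)$, where $\nu$ is given by a basis of an admissible space.*

*Proof.* *Step 1: $h^0(\mathcal O_Z(1))=10$.* Let $Y$ be a general hyperplane section of $Z$, and $C$ a general hyperplane section of $Y$. They are integral, with $\chi(\mathcal O_Y(k))=(2k+1)^2$ and $\chi(\mathcal O_C(k))=8k$. So $C$ has degree $8$ and arithmetic genus $1$, and $H^1(\mathcal O_C(k))=0$ for $k\ge1$.

For $k\ge1$ it follows that $H^i(\mathcal O_Y(k-1))\to H^i(\mathcal O_Y(k))$ is injective for $i=2$ and surjective for $i=1$. By Serre vanishing, $H^2(\mathcal O_Y(k))=0$ for $k\ge0$. Then $\chi(\mathcal O_Y)=1$ gives $H^1(\mathcal O_Y)=0$, hence $H^1(\mathcal O_Y(k))=0$ for $k\ge0$.

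We repeat the argument for $Y\subset Z$. First we get $H^2(\mathcal O_Z(k))=H^3(\mathcal O_Z(k))=0$ for $k\ge0$. Then $\chi(\mathcal O_Z)=1$ gives $H^1(\mathcal O_Z)=0$, hence $H^1(\mathcal O_Z(1))=0$. Therefore $h^0(\mathcal O_Z(1))=P(1)=10$.

*Step 2: the secant variety.* Let $\tilde Z\subset\mathbb P^9$ be the embedding of $Z$ by the complete linear system. Let $V\subset H^0(\mathcal O_Z(1))$ be the $7$-dimensional space of linear forms of $\mathbb P^6$. It defines a plane in $\mathbb P^9$, from which $\tilde Z$ projects isomorphically onto $Z$. This plane meets no line spanned by a subscheme of length $2$ of $\tilde Z$. So it misses the secant variety, which therefore has dimension at most $6$, and Theorem 1.5 applies.

The variety $\tilde Z$ is not a cone. Indeed the Zariski tangent space at a vertex would have dimension $9$, while $\tilde Z\cong Z\subset\mathbb P^6$.

*Step 3: $\tilde Z$ does not project onto a curve.* Suppose that the projection from a plane $\Pi$ maps $\tilde Z$ onto a curve $K$. This curve spans a $\mathbb P^6$, so $\deg K\ge6$. For general $\kappa\in K$, the closure $Z_\kappa$ of the fibre over $\kappa$ is a surface, of some degree $\delta$, in the $3$-space $\langle\Pi,\kappa\rangle$.

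A general subspace $L\subset\mathbb P^9$ of dimension $7$ meets $\Pi$ at a general point $o$, and meets $\tilde Z$ in an integral curve $C'$ of degree $8$. On $L$ our projection is the projection from $o$. It maps $C'$ onto $K$ with degree $\delta$, since $L\cap\langle\Pi,\kappa\rangle$ is a general line of that $3$-space. Hence
$$8-\mathrm{mult}_oC'=\delta\,\deg K, \tag{1}$$
where the multiplicity is $0$ if $o\notin C'$. Thus $\delta=1$, and $Z_\kappa$ is a plane which meets $\Pi$ in a line.

These lines have no common point, since $\tilde Z$ is not a cone. So they describe a curve of degree at least $2$ in the dual plane of $\Pi$. It follows that $\Pi\subset\tilde Z$ and that $o$ lies on two planes $Z_\kappa$, $Z_{\kappa'}$ with $\kappa\ne\kappa'$. The tangent space to $\tilde Z$ at $o$ then contains the $4$-space $\langle\Pi,\kappa,\kappa'\rangle$, so $C'$ is singular at $o$. By (1) we get $\deg K=6$, and $K$ is a rational normal curve.

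Now $V$ contains four independent linear forms vanishing on $\Pi$, and these are linear forms on the space spanned by $K$. There are $20$ cubic monomials in them, while $h^0(\mathcal O_K(3))=19$. So a nonzero cubic in these forms vanishes on $K$, hence on $Z$. This is a contradiction.

Therefore $\tilde Z$ is the Veronese threefold and $V\subset S_2$. Since $Z$ lies on no cubic, $V$ is admissible. •

In the next two propositions the setting is as follows. The space $V$ is admissible, $E\subset X$ is any set with UPP and Hilbert function $H_m$, and $\Gamma:=\nu^{-1}(E)$. We choose coordinate vectors $\xi_i\in\mathbb C^4$ for the points of $\Gamma$ and put $q_i:=\nu(\xi_i)$. We denote by $B_d\subseteq\mathbb C^N$ the image of $S_d$. Then $A_1$ is the image of $V$, and $A_k=B_{2k}$ for $k\ge3$. Since $H_m(m)=p(2m)$,
$$\text{no nonzero form of degree at most }t-1\text{ vanishes on }\Gamma. \tag{2}$$
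Beyond degree $t-1$, the hypothesis gives the Hilbert function of $\Gamma$ only in even degrees. We now recover the odd degrees and the resolution.

**Proposition 3.2.** *There is $\varphi\in\mathbb C^N$, with no zero coordinate, such that*
$$B_d^\perp=\varphi B_{s-d}\qquad\text{for }0\le d\le s .$$
*The ideal $I(\Gamma)$ is generated in degree $t$, and its syzygies are generated by linear ones.*

*Proof.* Put $W_j:=B_{s-j}^\perp$, so that $S_iW_j\subseteq W_{i+j}$. For odd $j$ with $1\le j\le t-2$, we have $W_j=A_k^\perp$ with $k=(s-j)/2\ge m$. For these $j$ we get $\dim W_j=p(j)$.

*Step 1.* We claim that
$$f\psi\ne0\quad\text{if }0\ne f\in S_i,\ i\le16,\quad\text{and}\quad0\ne\psi\in W_j,\ j\le13. \tag{3}$$
After multiplying by powers of a linear form with no zeros on $\Gamma$, we may assume $i=16$ and $j=13$. By (2) and Lemma 1.1, $f$ has fewer than $p(16)=969$ zeros on $\Gamma$, and $\psi$ has fewer than $p(13)=560$. Since $m\ge8$, we have $N\ge1785$, and the claim follows.

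*Step 2: the space $W_1$.* Let $\varphi_0,\dots,\varphi_3$ be a basis of $W_1$. We have $2\dim S_4=70$ and $\dim W_5=56$. So for $i=1,2,3$ there is a nontrivial relation $\alpha_i\varphi_i=\beta_i\varphi_0$ with $\alpha_i,\beta_i\in S_4$. By (3), both coefficients are nonzero. Write
$$(1:\beta_1/\alpha_1:\beta_2/\alpha_2:\beta_3/\alpha_3)=(g_0:g_1:g_2:g_3),$$
where the $g_i$ are forms of the same degree $e\le12$ without common factor.

The element $g_0\varphi_i-g_i\varphi_0$ of $W_{e+1}$ is killed by $\alpha_i$, so it is zero by (3). Then $g_j\varphi_i-g_i\varphi_j$ is killed by $g_0$, and again by (3)
$$g_j\varphi_i=g_i\varphi_j\qquad\text{for all }i,j. \tag{4}$$
In particular
$$g_0\sum\gamma_i\varphi_i=\Bigl(\sum\gamma_ig_i\Bigr)\varphi_0$$
for any forms $\gamma_i$ of equal degree. Taking the $\gamma_i$ constant and using (3), we see that the $g_i$ are linearly independent. So $e\ge1$. Taking $\gamma_i\in S_4$, we see that $\sum\gamma_i\varphi_i=0$ implies $\sum\gamma_ig_i=0$. Therefore
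$$\dim\sum S_4\,g_i\le\dim S_4W_1\le56 .$$
The span of the $g_i$ contains two coprime forms, so the left-hand side is at least $70-p(4-e)$. For $e\ge2$ this is at least $60$. Hence $e=1$, and the $g_i$ are a basis of $S_1$.

At each point of $\Gamma$ some $g_i$ is nonzero. So by (4) there is $\varphi\in\mathbb C^N$ with $\varphi_i=g_i\varphi$ for all $i$, that is, $W_1=\varphi B_1$. Suppose that $\varphi$ vanishes at a point. Multiplying it by a linear form through three other points, we get a nonzero element of $W_1$ with four zeros, against Lemma 1.1 b). So $\varphi$ has no zero coordinate.

*Step 3: the spaces $W_j$.* Since $B_s=B_1B_{s-1}$, the vector $\varphi$ is orthogonal to $B_s$. Hence $\varphi B_j\subseteq W_j$ for $0\le j\le s$. Equality holds for odd $j\le t-2$, since both sides have dimension $p(j)$. It holds for $j=t-1$, since by (2) we have $\dim W_{t-1}=N-p(t-2)=p(t-1)$.

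Let $j\le t-3$ be even and let $\psi\in W_j$. By the odd case, $g_i\psi=\varphi f_i$ with $f_i\in S_{j+1}$. The forms $g_lf_i-g_if_l$ vanish on $\Gamma$ and have degree at most $t-1$, so they are zero. Thus $f_i=g_if$ for some $f\in S_j$, and $\psi=\varphi f$.

We have proved that $\dim B_j+\dim B_{s-j}=N$ for $0\le j\le t-1$. By symmetry this holds for $0\le j\le s$, so $W_j=\varphi B_j$ in the whole range.

*Step 4: the resolution.* By Step 3, the $h$-vector of $\Gamma$ is symmetric and ends in degree $s+1=2t-2$. The other hypothesis of Theorem 1.7 holds because $\varphi\perp B_s$ and $\varphi$ has no zero coordinate. So $\Gamma$ is arithmetically Gorenstein. Its minimal resolution is self-dual, of the form
$$0\to S(-2t-1)\to\bigoplus S(d_i-2t-1)\to\bigoplus S(-d_i)\to S .$$
By (2) every $d_i$ is at least $t$. Hence every syzygy degree $2t+1-d_i$ is at least $t+1$. So $d_i=t$ for all $i$. •

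**Proposition 3.3.** *Let $v_1,\dots,v_N\in\mathbb C^7$ satisfy $A_1\cdot v(F)\subseteq A_k$ for every $k$ and every $F\in I(E)_k$. Then there is $v_0\in\mathbb C^7$ such that $v_i-v_0\in\mathbb Cq_i$ for all $i$.*

*Proof.* We first record a consequence of Proposition 3.2. Let $\eta\in\mathbb C^N$, let $d\ge0$ and $d+e\le s$, and let $U\subseteq S_e$ be a subspace. Then
$$US_{s-d-e}=S_{s-d}\ \text{ and }\ U\eta\subseteq B_{d+e}\quad\Longrightarrow\quad\eta\in B_d. \tag{5}$$
Indeed $U\eta$ is orthogonal to $\varphi B_{s-d-e}$, so $\eta$ is orthogonal to $\varphi B_{s-d}=B_d^\perp$.

*Step 1: the directions normal to $X$.* Let $F\in I(X)_4$. By hypothesis $V\cdot v(F)\subseteq B_8$. By (5), with $U=V$ and $d=6$, we get $v(F)\in B_6$. So $v(F)$ is the evaluation of a form $\theta(F)\in S_6$, which is unique by (2).

Let $\sum L_jF_j=0$ be a linear syzygy among quartics of $I(X)$. Differentiating it at the points $q_i$ along the $v_i$, we see that the form $\sum(L_j\circ\nu)\,\theta(F_j)$ vanishes on $\Gamma$. It has degree $8$, so it is zero. By Lemma 2.2 a), $\theta$ extends to a homomorphism of degree $-1$ on $I(X)$. By Lemma 2.2 b), it is the derivative along some $v_0\in\mathbb C^7$.

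We replace every $v_i$ by $v_i-v_0$. This preserves the hypothesis, since the derivative along $v_0$ of a form of degree $k$ is a form of degree $k-1$. Now $v(F)=0$ for the generators $F$ of $I(X)$, so $v_i$ is tangent at $q_i$ to the affine cone over $X$. Since $\nu$ is an embedding, $v_i=d\nu_{\xi_i}(u_i)$ for some $u_i\in\mathbb C^4$.

*Step 2: the directions tangent to $X$.* For $f\in S$ put $u(f):=(df_{\xi_i}(u_i))_i$. Every $f\in I(\Gamma)_{t+1}$ can be written as $F\circ\nu$ with $F\in I(E)_{m+1}$. Then $u(f)=v(F)$, hence $V\cdot u(f)\subseteq B_{t+1}$.

Let $f_1,f_2,\dots$ be a basis of $I(\Gamma)_t$. For $\ell\in S_1$ we have $u(\ell f_j)=\ell\,u(f_j)$. Therefore $S_1V\cdot u(f_j)\subseteq B_{t+1}$. We apply (5) with $U=S_1V$ and $d=t-2$, which is allowed because $VS_{t-3}=S_{t-1}$. We find that $u(f_j)$ is the evaluation of a form $\zeta_j\in S_{t-2}$.

Let $\sum\ell_jf_j=0$ be a linear syzygy. Differentiating it, we see that $\sum\ell_j\zeta_j$ vanishes on $\Gamma$. This form has degree $t-1$, so it is zero by (2). By Proposition 3.2, the assignment $f_j\mapsto\zeta_j$ defines a homomorphism $I(\Gamma)\to S$ of degree $-2$. Since $I(\Gamma)$ has height $3$, every homomorphism $I(\Gamma)\to S$ is multiplication by an element of $S$. Hence all the $\zeta_j$ are zero.

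So $u_i$ is killed by the differentials at $\xi_i$ of all the generators of $I(\Gamma)$. Since $\Gamma$ is reduced, $u_i\in\mathbb C\xi_i$. Therefore $v_i\in\mathbb Cq_i$. •

We can now answer the Question.

**Theorem 3.4.** *For every sufficiently large $m$, the vector $\mathbf h_m$ is the $h$-vector of a set with UPP in $\mathbb P^6$, but it is not the $h$-vector of the general hyperplane section of any integral curve in any projective space.*

*Proof.* The first assertion is Example 2.3. For the second, take $m\ge\max\{8,m_0\}$ so large that $N\ge N_0$, where $m_0$ and $N_0$ are as in Lemma 1.4.

Suppose that the general hyperplane section $E$ of an integral curve $D$ has $h$-vector $\mathbf h_m$. The general hyperplane section of a nondegenerate integral curve spans the hyperplane. Since $H_E(1)=7$, the curve $D$ spans a $\mathbb P^7$, and we regard it as a curve in this space. By Harris's theorem, $E\subset\mathbb P^6$ has UPP.

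By Lemma 1.4 and Proposition 3.1, $E$ lies on the threefold $X$ associated with some admissible space. Let $v_1,\dots,v_N$ be the vectors given by Lemma 1.3. By part a) of that lemma they satisfy the hypothesis of Proposition 3.3. Its conclusion contradicts part b). •

**Corollary 3.5.** *For every sufficiently large $m$, the vector $\mathbf h_m$ is the $h$-vector of a standard graded Cohen-Macaulay domain over $\mathbb Q$ which defines a $G$-symmetric set. It is not the $h$-vector of any standard graded Cohen-Macaulay domain over $\mathbb C$, of any dimension.*

*Proof.* The coordinate ring over $\mathbb Q$ of the set of Example 2.3 is a domain, since the Galois group is transitive. It has dimension one, so it is Cohen-Macaulay.

A standard graded domain over $\mathbb C$ with $h$-vector $\mathbf h_m$ has dimension at least $2$. If it is Cohen-Macaulay, general linear forms cut it down to the coordinate ring of an integral curve, by Bertini's Theorem. One more general linear form gives the coordinate ring of the general hyperplane section of that curve. The $h$-vector does not change in this process, which contradicts Theorem 3.4. •

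We end with two remarks.

**Remark.** The only non-explicit restriction on $m$ comes from Lemma 1.4. The rest of the argument works for every $m\ge8$. For instance, $m=8$ gives a $G$-symmetric set of $1785$ points with $h$-vector
$$(1,6,21,56,81,121,169,225,289,256,196,144,100,64,36,16,4),$$
which is not a general hyperplane section of an integral curve. For this value of $m$ we have not excluded the other sets with the same $h$-vector.

**Remark.** Through a linear embedding $\mathbb P^6\subset\mathbb P^n$, Theorem 3.4 answers the Question in the negative for every $n\ge6$. Our examples span only a $\mathbb P^6$, and the argument does not decide the cases $n=3,4,5$.
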